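\documentclass[aps,nofootinbib,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}
\title{How much can quantum-induced deviations from the Einstein
equations weaken a gravitational wave?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kent suggested that the randomness which amplified quantum events
introduce into space-time might make coherent gravitational waves decay
exponentially with distance. We decide when this can happen in a model
of propagation through arbitrarily many thin screens of arbitrary
strength. The model is exact for plane-fronted geometries and is the
standard small-angle approximation in cosmology. If the screens do not
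change while the signal passes, the null energy condition forbids the
decay in every realization, whatever the statistics of the events. In a
universe with non-negative density, an exact sum rule bounds the
sky-averaged squared distortion of the waveform by $2(1-A)$, where $A$
is the relative amplitude of an empty beam. The bound depends only on
the mean density and is optimal. At $400$~Mpc it limits the mean loss of
matched-filter signal, in a band one decade wide, to $0.2\%$. With
unbounded negative densities the decay can occur. We give
non-perturbative bounds for noise of either sign, and for noise that
varies arbitrarily fast.
\end{abstract}

\maketitle

\section{Introduction}

When a theory is missing, it is tempting to conclude that nothing
definite can be said about the phenomena it would govern. Sometimes,
though, a few general principles constrain the answer so tightly that
the missing details hardly matter. The propagation of gravitational
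waves through a space-time shaped by quantum events turns out to be an
example.

The question was posed by Kent \cite{kent}. Amplified quantum events
move masses unpredictably, and the gravitational field follows the
outcome that actually occurs \cite{pagegeilker}. A wave from a distant
source therefore crosses a geometry that no deterministic equation
describes. By analogy with sound in turbulent air, Kent guessed that its
coherent amplitude acquires a factor exponentially small in the distance
travelled. He left the exponent undetermined, and noted that gravitons
might be affected more than photons.

Gravitational waves have since been detected \cite{gw150914,gw170817},
so any such decay is not overwhelming. But a loss of a few per cent
would matter for distance measurements, and one would like to know what
it would imply about the underlying theory.

Here we bound the loss without knowing the law that governs the events.
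We use three ingredients: no signal precedes the first light ray, flux
is conserved, and the effective energy density is bounded below.
Theorem~\ref{t:single} shows that, under the null energy condition,
scattering cannot attenuate a wave at some frequencies without
amplifying it at others. Theorem~\ref{t:sum} gives the optimal bound on
the mean distortion of the waveform. Neither assumes that the scattering
is weak, that rays are a good approximation, or anything about
statistics. Theorems~\ref{t:gauss} and \ref{t:fast} replace the energy
condition by statistical hypotheses. All four are results about a
definite propagation model, set out in Sec.~\ref{s:model}.

\section{Prior work on waves in random space-times}

\subsection{Stochastic sources and loss of phase}

There are now explicit proposals for coupling classical gravity to
random quantum outcomes. Some add noise to the field equations
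\cite{tilloydiosi,oppenheim}, and Oppenheim and Sajjad \cite{os} have
analysed the linearized metric fluctuations of one such theory. Fedida
and Kent \cite{fk} instead place singular sources on the future light
cones of collapses. The scattering of a passing wave by such
fluctuations is a separate problem, since it is absent from equations
linearized about flat space.

The closest treatments we know are two recent ones. Cang and Wang
\cite{cangwang} work in geometric optics. They argue that curvature
fluctuations of short range produce a phase variance linear in distance,
and set amplitude loss aside on grounds of adiabaticity. Amoruso et al.\
\cite{amoruso} keep diffraction, and compute perturbatively the averaged
density matrix of a scalar wave in a static Gaussian potential. They
stress that the decoherence they find belongs to the ensemble, each
realization being unitary.

Neither result bounds the loss that Kent had in mind. A random overall
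delay destroys the ensemble mean and leaves each signal intact.
Conversely, unitary scattering can spread a signal into a long tail that
no template recovers. We need to control what a detector receives in one
realization.

Absorption by matter is a different mechanism, for which there are
separate calculations and bounds \cite{baym,flauger,mohsenvand}. We do
not consider it here.

\subsection{Lensing and the magnification theorem}

Waveform fluctuations due to random lenses have been calculated in the
Born approximation \cite{macquart,takahashi} and with its first
corrections \cite{mizuno}. Several exact facts are also known. In
geometric optics, Schneider's theorem \cite{schneider,sef} says that the
first image formed by non-negative masses is at least as bright as the
empty beam of Dyer and Roeder \cite{dr}. Lensing conserves flux on
average, both for rays \cite{weinberg} and for waves \cite{mst}. Tanaka
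and Suyama \cite{ts} showed that the amplification factor, referred to
the first arrival time, is analytic in the upper half of the frequency
plane, and deduced Kramers--Kronig relations and a sum rule for the
magnification of the first image.

We build on all three facts. The new steps, as far as we know, are an
extension of Schneider's inequality to every imaginary frequency, and an
identity that converts it into a bound on the distortion at real
frequencies.

\section{Measurement-like events as screens}
\label{s:model}

Set $c=1$ and consider the geometries
\begin{equation}\label{metric}
ds^2=-2\,du\,dv+2W\,du^2+dx\cdot dx ,\qquad x\in\mathbb{R}^2 .
\end{equation}
For a wave travelling in the $u$ direction, $u$ measures distance, $v$
is retarded time, and $W$ is the delay per unit distance. We impose no
field equation on $W$. We assume only that the wave induces no stress of
its own in whatever sources $W$. Section~\ref{s:compare} makes this
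precise, and shows that each polarization then obeys $\Box\phi=0$.

Until Sec.~\ref{s:fast} we take $W=W(u,x)$, and call such a geometry
\emph{frozen}. Its only Ricci component is $R_{uu}=-\nabla^2W$, where
$\nabla$ acts on $x$. The Bianchi identity does not restrict the
dependence on $u$, so $W$ may jump unpredictably from one null plane to
the next. For $\phi=e^{-i\omega v}\psi$ the wave equation is exactly
\begin{equation}\label{schr}
i\partial_u\psi=-\frac{1}{2\omega}\nabla^2\psi-\omega W\psi .
\end{equation}

Equation (\ref{schr}) has a second reading. It is the standard
small-angle equation for waves in a perturbed flat Friedmann universe
\cite{nd,takahashi}, with $u$ the comoving distance, $\omega$ the
observed frequency, and $W=-2\Phi$ in terms of the peculiar potential.
``Frozen'' then means that $\Phi$ changes negligibly at each place while
the signal passes. It may have been produced by any history of quantum
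events.

We concentrate $W$ on $N$ screens,
\[
W=\sum_{j=1}^N w_j(x)\,\delta(u-u_j),
\]
so that $\psi$ propagates freely between them and is multiplied by
$e^{i\omega w_j}$ at each. In the first reading the screens are
discontinuities joining flat regions. In the second they are projections
of thin slabs. Each $w_j$ is smooth, with bounded derivatives of every
positive order. These bounds and the number $N$ may be as large as we
please.

Put a point source at $u_0=0$, $x_0=0$, and the observer at $u_{N+1}=L$,
$x_{N+1}=b$. Write $\Delta_j=u_{j+1}-u_j>0$. A path through the points
$x_1,\dots,x_N$ has delay
\[
\tau=\sum_{j=0}^N\frac{|x_{j+1}-x_j|^2}{2\Delta_j}-\frac{|b|^2}{2L}
+\sum_{j=1}^N w_j(x_j).
\]
Let $Q$ be the $N\times N$ matrix of the quadratic form
$\sum_j(y_{j+1}-y_j)^2/\Delta_j$ with $y_0=y_{N+1}=0$. Its inverse is
the covariance of a Brownian bridge, so
\[
g_j:=(Q^{-1})_{jj}=u_j(L-u_j)/L .
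\]
The ratio of the received wave to the standard prediction is
\begin{equation}\label{F}
F(\omega)=\Big(\frac{\omega}{2\pi i}\Big)^N\det Q
\int e^{i\omega\tau}\,d^{2N}x ,
\end{equation}
with real $\omega$ approached from above. Light rays are the stationary
points of $\tau$, and the first arrives at $T=\min\tau$. A common delay
cannot be observed, so we define
\[
f(\omega)=e^{-i\omega T}F(\omega).
\]
The signal is undistorted if $f=1$.

Our energy condition is that, for some constants $\lambda_j\ge0$,
\begin{equation}\label{energy}
\nabla^2w_j\le2\lambda_j .
\end{equation}
For the metric (\ref{metric}), the null energy condition is the case
$\lambda_j=0$. In cosmology $\nabla^2w_j=-8\pi G\int a^2(\rho-\bar\rho)
\,du$, integrated over the slab, where $a$ is the scale factor and
$\rho$ is the effective density that sources $\Phi$. So $\rho\ge0$ gives
(\ref{energy}) with
\begin{equation}\label{lambda}
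\lambda_j=4\pi G\int a^2\bar\rho\,du .
\end{equation}
Events that relocate mass preserve this condition, however far they move
it and however their outcomes are correlated. There is no upper limit on
the density.

Finally, with $\Lambda=\mathrm{diag}(\lambda_j)$, define
\begin{equation}\label{A}
A=\frac{\det Q}{\det(Q+\Lambda)},\qquad \kappa=\sum_j\lambda_jg_j .
\end{equation}
Here $A$ is the value of $f$ for the screens $w_j=\lambda_j|x|^2/2$. In
cosmology it is the amplitude of a beam that meets no matter and no
shear, relative to a beam in the smooth universe. Since
$\det(1+M)\le e^{\mathrm{tr}M}$ for symmetric $M\ge-1$, we have
$A\ge e^{-\kappa}$.

\section{Can a signal decay along a single line of sight?}

For $\alpha>0$ let
\[
P_\alpha(\omega)=\frac{\alpha}{\pi(\omega^2+\alpha^2)} ,
\]
a probability density on the real line. We first need causality in a
quantitative form.

\begin{lemma}
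The function $f$ is analytic for $\mathrm{Im}\,\omega>0$ and extends
continuously to real $\omega\ne0$. It satisfies
\begin{equation}\label{logineq}
\log f(i\alpha)\le\int P_\alpha\log|F|\,d\omega .
\end{equation}
If $\int P_\alpha|F|^2d\omega$ is finite, then
$f(i\alpha)=\int P_\alpha f\,d\omega$.
\end{lemma}

\begin{proof}
The delay $\tau$ grows quadratically, which gives analyticity. Outside
some ball in $\mathbb{R}^{2N}$ its gradient $\partial\tau$ has length at
least a constant times $|x|$. There the vector field
$\partial\tau/|\partial\tau|^2$ and all its derivatives are $O(1/|x|)$.
Split (\ref{F}) with a smooth cutoff, and integrate the outer part by
parts $2N+1$ times along this field. Each step gains a factor
$O(1/|\omega x|)$, so the result converges absolutely. As
$|e^{i\omega(\tau-T)}|\le1$ for $\mathrm{Im}\,\omega\ge0$, we obtain
continuity and
\[
|f(\omega)|\le\mathrm{const}\,\big(|\omega|^N+|\omega|^{-N-1}\big).
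\]
Thus $f$ is a bounded analytic function divided by the bounded outer
function $\omega^{N+1}/(\omega+i)^{2N+1}$. Such quotients belong to the
Smirnov class, for which two standard results hold \cite{duren}: the
logarithm of the modulus is at most the Poisson integral of its boundary
values, and the function equals its own Poisson integral if its boundary
values are square integrable against the Poisson kernel. The kernel at
$i\alpha$ is $P_\alpha$. Also $f(i\alpha)>0$ by (\ref{F}), and $|f|=|F|$
on the real axis.
\end{proof}

\begin{theorem}\label{t:single}
If (\ref{energy}) holds then, for every observer and every $\alpha>0$,
\begin{equation}\label{main1}
f(i\alpha)\ge A,\qquad
\int P_\alpha\log|F|\,d\omega\ge\log A\ge-\kappa .
\end{equation}
\end{theorem}

\begin{proof}
Let $X$ minimize $\tau$, and define
\[
r_j(y)=w_j(X_j+y)-w_j(X_j)-y\cdot\nabla w_j(X_j).
\]
The terms of $\tau(X+y)$ linear in $y$ cancel, so
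\[
\tau(X+y)=T+\tfrac12\,y\cdot Qy+\sum_jr_j(y_j).
\]
Substituting in (\ref{F}) gives
\begin{equation}\label{fk}
f(i\alpha)=\E_y\exp\Big[-\alpha\sum_jr_j(y_j)\Big],
\end{equation}
where the two transverse components of $y$ are independent centred
Gaussian vectors, each of covariance $(\alpha Q)^{-1}$.

Now put $\tilde r_j=r_j-\lambda_j|y|^2/2$ and absorb the quadratic terms
into the Gaussian. Its normalization changes by the factor $A$, so
\[
f(i\alpha)=A\,\E'_y\exp\Big[-\alpha\sum_j\tilde r_j(y_j)\Big],
\]
where $\E'_y$ has $Q+\Lambda$ in place of $Q$. By (\ref{energy}),
$\tilde r_j$ is superharmonic, and it vanishes at the origin. Its mean
on every circle about the origin is therefore at most zero. The
distribution of $y_j$ is rotationally symmetric, so
$\E'_y\tilde r_j(y_j)\le0$. Jensen's inequality gives $f(i\alpha)\ge A$,
and (\ref{logineq}) gives the rest.
\end{proof}

Applying Jensen's inequality to a path integral is Feynman's device
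\cite{feynman}, and one-sided estimates of a similar kind occur in the
theory of viscous Hamilton--Jacobi equations \cite{lions}. If the
minimum is unique and non-degenerate, $f(i\alpha)^2$ tends as
$\alpha\to\infty$ to the magnification of the first image, and we
recover Schneider's theorem.

Suppose now that Kent's law holds on some line of sight, in the form
$|F(\omega)|\le e^{-\Gamma(\omega)L}$ with $\Gamma\ge0$. Then, for every
$\alpha$,
\begin{equation}
L\int P_\alpha\Gamma\,d\omega\le\kappa .
\end{equation}
Under the null energy condition $\kappa=0$, so $\Gamma$ vanishes almost
everywhere. \emph{No frozen arrangement of discontinuities with
non-negative energy produces the conjectured decay.} As this holds in
each realization, it holds for any probability law, including laws with
Bell-nonlocal correlations.

\section{How much of the signal can be scrambled?}
\label{s:sum}

Theorem~\ref{t:single} still allows interference to remove one band and
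enhance another, or to spoil the phase. We now show that this can happen
in only a small fraction of directions when $\kappa$ is small.

Write $x_j=u_j\theta_j$ and $b=L\theta$, with $\theta_{N+1}=\theta$.
From here on we model the sky as a flat torus of arbitrary size: the
functions $w_j(u_j\theta)$ have a common period lattice. Let
$\av{\cdot}$ be the average over $\theta$. Since (\ref{F}) is symmetric
under reversal of the path, we may equally put the observer at $u=0$ and
regard this as an average over source positions. Define the distortion
\[
\mathcal{D}(\alpha)=\int P_\alpha(\omega)\,
\av{|f(\omega)-1|^2}\,d\omega .
\]

\begin{theorem}\label{t:sum}
For any periodic screens and every $\alpha>0$,
\begin{equation}\label{sumrule}
\mathcal{D}(\alpha)=2\big(1-\av{f(i\alpha)}\big).
\end{equation}
If (\ref{energy}) holds, then
\begin{equation}\label{main2}
\mathcal{D}(\alpha)\le2(1-A)\le2\kappa .
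\end{equation}
For each $\alpha$ and each $A\in(0,1)$, the bound $2(1-A)$ is the best
possible.
\end{theorem}

\begin{proof}
In angular variables the geometric part of $\tau$ is
$\sum_{j=1}^N|\theta_{j+1}-\theta_j|^2/2s_j$, with
$s_j=1/u_j-1/u_{j+1}$. Hence, as a function of $\theta$,
\begin{equation}\label{product}
F=U_Ne^{i\omega w_N}\cdots U_1e^{i\omega w_1}\,1 ,
\end{equation}
where $U_j$ multiplies the Fourier mode $e^{il\cdot\theta}$ by
$e^{-is_j|l|^2/2\omega}$. This follows by Gaussian integration for
$\mathrm{Im}\,\omega>0$, and by continuity for real $\omega\ne0$. For
real $\omega$ every factor is unitary on the torus, so
\begin{equation}\label{flux}
\av{|F(\omega)|^2}=1 .
\end{equation}
It follows that $\int P_\alpha|F|^2d\omega$ is finite for almost every
$\theta$, and the Lemma gives $\int P_\alpha f\,d\omega=f(i\alpha)$
there. Expanding $|f-1|^2$ yields (\ref{sumrule}).
Theorem~\ref{t:single} then yields (\ref{main2}).

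For optimality take one screen, so that $Q$ is a number, and choose
$\lambda$ with $A=Q/(Q+\lambda)$. Let
\[
w(x)=\tfrac12\lambda\min_{n\in\mathbb{Z}^2}|x-nd|^2 .
\]
This puts all the mass on the walls of square cells of side $d$. Then
$\tau=\min_n\tau_n$, where each $\tau_n$ is quadratic, with Hessian
$Q+\lambda$ and minimum $T_n=\frac12A\lambda d^2|\xi-n|^2$, and
$\xi=u_1\theta/d$. Using $e^{-\alpha\tau}\le\sum_ne^{-\alpha\tau_n}$ we
get
\[
f(i\alpha)\le A\sum_ne^{-\alpha(T_n-T)} .
\]
The sum is bounded in $\xi$ and, except on the cell walls, decreases to
$1$ as $d\to\infty$. So $\limsup\av{f(i\alpha)}\le A$.

It remains to smooth the screen. Since $w-\lambda|x|^2/2$ is concave,
mollifying $w$ gives a smooth periodic function obeying (\ref{energy}).
We can arrange that it differs from $w$ by at most any given $\delta$,
and $\log f(i\alpha)$ then changes by at most $2\alpha\delta$.
\end{proof}

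The content of the proof is simple. The energy condition guarantees a
prompt, undistorted component of amplitude at least $A$ in every
direction. When $A$ is near $1$ this component uses up nearly all the
flux, and little is left to be scrambled.

To apply this to a detector with noise spectrum $S(\omega)$, use the
inner product with norm
$\|h\|_S^2=\int|\hat h|^2S^{-1}d\omega/2\pi$. Let $h$ be the predicted
signal, $h_T$ its translate by $T$, and $\phi$ the received signal, with
$\hat\phi=F\hat h$. Define
\[
\zeta=\frac{(\phi,h_T)_S}{\|h\|_S^2},\qquad
\epsilon=\frac{\|\phi-h_T\|_S}{\|h\|_S}.
\]
A search with the standard template recovers at least the fraction
$\zeta$ of the predicted signal-to-noise ratio. Let $p(\omega)$ be
$|\hat h|^2/S$, normalized to unit integral over the real line.

\begin{corollary}
If (\ref{energy}) holds and $p\le CP_\alpha$ for some $\alpha$, then
\begin{equation}\label{cor}
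\av{\epsilon^2}\le2C\kappa,\qquad\av{\zeta}\ge1-C\kappa .
\end{equation}
\end{corollary}

\begin{proof}
We have $\epsilon^2=\int p\,|f-1|^2d\omega$, so
$\av{\epsilon^2}\le C\mathcal{D}(\alpha)$. By (\ref{flux}),
$\av{\epsilon^2}=2-2\av{\zeta}$.
\end{proof}

For example, let $p$ be uniform in $\log|\omega|$ over one decade, with
$\alpha$ at its geometric centre. Then we can take
\[
C=\frac{\pi\,(10^{1/2}+10^{-1/2})}{2\ln10}<2.4 .
\]
Although the proof passes through all frequencies, (\ref{cor}) concerns
the function (\ref{F}) only on the support of $p$. The model need only
be physically accurate in the detector's band.

\section{What if the fluctuations carry negative energy?}

Noise added to the field equations, as in
Refs.~\cite{tilloydiosi,oppenheim}, has no definite sign. We should
therefore ask what survives without (\ref{energy}).

\subsection{Exponential decay becomes possible}

Let every screen be a grating $w_j=\delta\cos(l\cdot\theta)$. Expand
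each phase factor in (\ref{product}) in Bessel functions
$J_{n_j}(\omega\delta)$. The term labelled by $n_1,\dots,n_N$ carries
the phase
\[
\exp\Big[-\frac{i|l|^2}{2\omega}\sum_js_j(n_1+\dots+n_j)^2\Big].
\]
The sum in the exponent vanishes only if all the $n_j$ do. Take $p$
smooth, with compact support away from zero. By van der Corput's second
derivative test, the contribution of every other term to
$\int pFe^{-i\omega t}d\omega$ tends to zero as $|l|\to\infty$,
uniformly in $t$ and $\theta$. The series converges absolutely,
uniformly in $l$. In the limit, then, every matched filter of this kind
responds as though
\[
F=J_0(\omega\delta)^N ,
\]
which is approximately $e^{-N\omega^2\delta^2/4}$ for small
$\omega\delta$.

This is Kent's law, in a single realization and with flux conserved. His
intuition is thus correct for unrestricted fluctuations. The price is
that $\sup\nabla^2w_j$ grows as $|l|^2$, so that the effective density
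is unbounded below. The next two results limit the damage that such
noise can do.

\subsection{Frozen Gaussian noise}

Let $w_j=m_j+n_j$. The $m_j$ are fixed periodic screens obeying
(\ref{energy}), and represent arbitrarily clumped matter. The $n_j$ are
now independent, centred, smooth periodic Gaussian fields with
translation-invariant laws. Write $\E$ for the mean over the noise, and
\[
\sigma^2=\frac14\sum_jg_j^2\,\E(\nabla^2n_j)^2 .
\]
This is the noise's contribution to the usual variance of the lensing
convergence for light. The delays and deflections themselves may be
arbitrarily large, and caustics may form.

\begin{theorem}\label{t:gauss}
Let $\kappa_*=\big(\sigma+\sqrt{\sigma^2+\kappa}\,\big)^2$. For every
$\alpha>0$ we have $\E\av{\log f(i\alpha)}\ge-\kappa_*$, and
\begin{equation}\label{main3}
\E\,\mathcal{D}(\alpha)\le2(1-e^{-\kappa_*})\le4\kappa+8\sigma^2 .
\end{equation}
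\end{theorem}

\begin{proof}
For any ray $X$ define
\begin{align*}
Y&=\sum_j\alpha\big[(e^{g_j\nabla^2/2\alpha}-1)n_j\big](X_j),\\
K&=\frac12\sum_jg_j\nabla^2n_j(X_j).
\end{align*}
In (\ref{fk}), each component of $y_j$ has variance $g_j/\alpha$, so
averaging over $y_j$ applies the operator $e^{g_j\nabla^2/2\alpha}$. By
(\ref{energy}) this raises $m_j$ by at most $\lambda_jg_j/\alpha$.
Jensen's inequality therefore gives, with $Y$ evaluated on the first
ray,
\begin{equation}\label{jensenY}
-\log f(i\alpha)\le\kappa+Y .
\end{equation}

The first ray is correlated with the noise. To control this, compare it
with a ray launched at a uniformly random angle $\theta_1$, and let
$\E_0$ be the mean over this angle and the noise. For such a ray $X_j$
depends only on $\theta_1$ and the earlier screens. By independence and
translation invariance, the fields $n_j(X_j+\cdot)$ are independent
copies of the $n_j$. So under $\E_0$ both $K$ and $Y$ are centred
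Gaussian variables. The variance of $K$ is $\sigma^2$. That of $Y$ is no
larger, because $\alpha(1-e^{-g_jk^2/2\alpha})\le g_jk^2/2$ for each
wavenumber $k$.

The Jacobian of the map from $\theta_1$ to the arrival angle $\theta$ is
the usual inverse magnification,
\[
J=\det\big(1+Q^{-1/2}HQ^{-1/2}\big).
\]
Here $H$ is block diagonal, with the Hessians of the $w_j$ at $X_j$ as
blocks, and $Q$ acts on both transverse components. To check this, note
that the successive Schur complements of $Q+H$ are
$B_{j+1}B_j^{-1}/\Delta_j$, where $B_j=\partial X_j/\partial X_1$, and
that $\det Q=L/(\Delta_0\cdots\Delta_N)$. This proves the formula when
the $B_j$ are invertible, and it extends by continuity.

Let $Z=J$ if the ray minimizes $\tau$ for its endpoint, and $Z=0$
otherwise. At a minimum $Q+H\ge0$, so the determinant inequality used
after (\ref{A}) gives
\begin{equation}\label{Z}
0\le Z\le\exp\sum_jg_j\nabla^2w_j(X_j)\le e^{2\kappa+2K}.
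\end{equation}
The Lipschitz function $T(\theta)$ is differentiable almost everywhere.
Where it is, its gradient fixes the final slope of a minimizing ray,
which is therefore unique. Changing variables from $\theta$ to
$\theta_1$, we find for any function $V$ of the ray that
\[
\E\av{V(\text{first ray})}=\E_0[ZV] .
\]
In particular $Z$ is a probability density. Its relative entropy
$I=\E_0[Z\log Z]$ is non-negative, and is finite by (\ref{Z}).

Gibbs' inequality states that $\E_0[ZV]\le I+\log\E_0e^V$. Apply it to
$V=tK$ and $V=tY$ and optimize over $t>0$. This gives
\[
\E_0[ZK]\le\sigma\sqrt{2I},\qquad\E_0[ZY]\le\sigma\sqrt{2I}.
\]
From (\ref{Z}) we now have $I\le2\kappa+2\sigma\sqrt{2I}$. Writing
$I=2q^2$ with $q\ge0$, this says $q^2\le\kappa+2\sigma q$, so
$q\le\sqrt{\kappa_*}$. Hence by (\ref{jensenY})
\[
-\E\av{\log f(i\alpha)}\le\kappa+2\sigma\sqrt{\kappa_*}=\kappa_* .
\]
Jensen's inequality gives $\E\av{f(i\alpha)}\ge e^{-\kappa_*}$. The sum
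rule (\ref{sumrule}) and $\kappa_*\le2\kappa+4\sigma^2$ complete the
proof.
\end{proof}

For weak noise of long wavelength, first-order theory gives
$f\approx1-K$, and so a distortion $\sigma^2$. The theorem shows that no
amount of multiple scattering or diffraction can exceed this by more
than a factor of eight when $\kappa=0$.

\subsection{Rapidly varying noise}
\label{s:fast}

Events may also occur while the signal is passing. If $W$ depends on
$v$, the wave equation is
\begin{equation}\label{box}
\Box\phi=-2\partial_v(\partial_u\phi+W\partial_v\phi)+\nabla^2\phi=0 .
\end{equation}
A thin layer transports $\phi$ along $dv/du=W$, and so acts as a
time-dependent delay. Measuring time $t$ from the unperturbed wavefront,
we therefore let screen $j$ act by
\[
\phi(t,\theta)\mapsto\phi\big(t-w_j-\eta_j(t,\theta),\theta\big).
\]
The $\eta_j$ are measurable random fields, periodic in $\theta$,
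independent of one another and of the $w_j$. We require only that the
distribution of $\eta_j(t,\theta)$ be the same at all $(t,\theta)$, with
mean zero and finite variance. The fields may be discontinuous, and
their correlations in $t$ and $\theta$ are arbitrary. Put
\[
\sigma_t^2=\sum_j\E\eta_j^2,\qquad
\chi(\omega)=\prod_j\E e^{i\omega\eta_j}.
\]
Let $\|\cdot\|$ be the $L^2$ norm in time, and suppose $\|h\|$ and
$\|\dot h\|$ are finite. The following adapts the classical mean-field
calculation for random media \cite{ishimaru}.

\begin{theorem}\label{t:fast}
Fix the $w_j$, and let $\phi$ and $\phi_0$ be the signals received with
and without the $\eta_j$. Then
\begin{equation}\label{main4}
\E\hat\phi=\chi\hat\phi_0,\qquad
\E\av{\|\phi-\phi_0\|^2}\le\sigma_t^2\|\dot h\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
The field incident on screen $j$ is independent of $\eta_j$. Averaging
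over $\eta_j$ therefore convolves both the field and its square, in
time, with the distribution of $\eta_j$. The first convolution commutes
with free propagation and with the frozen screens, which gives
$\E\hat\phi=\chi\hat\phi_0$. The second preserves the time integral of
the square, and the other steps are unitary, so
$\E\av{\|\phi\|^2}=\|h\|^2$. Using (\ref{flux}),
\[
\E\av{\|\phi-\phi_0\|^2}
=2\int|\hat h|^2\,(1-\mathrm{Re}\,\chi)\,\frac{d\omega}{2\pi}.
\]
Finally, $\chi$ is the characteristic function of a centred variable of
variance $\sigma_t^2$, so
$1-\mathrm{Re}\,\chi\le\omega^2\sigma_t^2/2$.
\end{proof}

We can now combine matter and both kinds of noise. Define the frequency
$\omega_*=\|\dot h\|/(S_{\min}^{1/2}\|h\|_S)$, where $S_{\min}>0$ is the
least value of $S$, and let $T$ be the first arrival time for the frozen
screens. The triangle inequality gives
\begin{equation}\label{total}
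\big(\E\av{\epsilon^2}\big)^{1/2}
\le\sqrt{2C\kappa_*}+\omega_*\sigma_t .
\end{equation}

This also improves Theorem~\ref{t:gauss} for fine-grained noise. Let
$c_j(k)$ be the variance contributed to $n_j$ by the wavevector $k$.
Modes with $g_jk^2>2\omega_*$ are independent of the rest, so we may
count them as part of $\eta_j$. Squaring (\ref{total}), and using
$C\ge1$, we obtain
\begin{align}
\E\av{\epsilon^2}&\le8C(\kappa+2\mathcal{B}),\label{born}\\
\mathcal{B}&=\sum_{j,k}c_j(k)\min\big(g_j^2k^4/4,\ \omega_*^2\big).
\nonumber
\end{align}
The Born approximation \cite{takahashi} weights each mode by
$4\omega^2\sin^2(g_jk^2/4\omega)$. Up to a constant, the weight in
$\mathcal{B}$ is the envelope of this function. That envelope is thus an
upper bound to all orders.

\section{What about the observed mergers?}

The distance inferred from the amplitude of GW170817 agrees with that of
its host galaxy, with an uncertainty of some tens of per cent
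\cite{gw170817}. Our results say how small a discrepancy to expect.

In the limit of thin slabs, (\ref{lambda}) and (\ref{A}) give
\begin{align*}
\kappa&=\frac32\Omega_mH_0^2\int_0^L(1+z)\,\frac{u(L-u)}{L}\,du\\
&\le\frac14(1+z_s)\,\Omega_m(H_0L)^2 ,
\end{align*}
where $z_s$ is the source redshift and each slab is taken to have the
cosmic mean density. Take $\Omega_m=0.3$,
$H_0=70\,\mathrm{km\,s^{-1}Mpc^{-1}}$ and $L=400$~Mpc, roughly the
distance of GW150914 \cite{gw150914}. Then $z_s<0.1$ and
$\kappa<7.3\times10^{-4}$. For the one-decade band of Sec.~\ref{s:sum},
the Corollary gives
\[
\av{\zeta}>0.998 .
\]
Within the model, no rearrangement of the intervening mass, by quantum
events or otherwise, can remove as much as $0.2\%$ of the signal on
average. The bound is the same for ground-based and space-based
frequency bands. It weakens roughly as $L^2$, with $\kappa<0.1$ at
$z_s=1$.

Where $\kappa$ is small, (\ref{total}) shows what noise of either sign
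would have to do to destroy a signal. It must either lens light
substantially, with $C\sigma^2$ not small, or produce a timing jitter
comparable to $1/\omega_*$, about a millisecond for ground-based
detectors. For a rough comparison, white noise in the potential of
strength $\hbar G/R_0$, as in Di\'osi--Penrose models with smearing
length $R_0$ \cite{tilloydiosi}, gives
$\sigma_t\sim t_P(L/R_0)^{1/2}$, where $t_P$ is the Planck time. This is
of order $10^{-23}$~s for $R_0=10^{-15}$~m and $L=1$~Gpc. The figure is
only an estimate, since noise so fine also scatters through large
angles.

\section{Comparing gravitational and electromagnetic waves}
\label{s:compare}

It remains to justify the scalar wave equation, and to address Kent's
suggestion that discontinuities might affect gravitons more than
photons. That shock waves delay both equally in Einstein gravity is
known \cite{cemz}. We give a derivation for any smooth $W(u,v,x)$, with
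screens understood as limits of thin layers.

The metric (\ref{metric}) has $R_{vv}=R_{vi}=R_{ij}=0$, where $i,j$ now
label transverse directions. Our assumption that the wave induces no
stress is that these components still vanish to first order in the wave.
For a frozen geometry sourced by null dust this is automatic. The stress
tensor $\rho\,\ell_\mu\ell_\nu$ is traceless, and $\ell=du$ in the
background, so each term of its first variation carries a lower $u$
index.

Let $\gamma_{\mu\nu}$ be the metric perturbation, in the light-cone
gauge $\gamma_{v\mu}=0$, and put
$\beta_i=\partial_k\gamma_{ki}-\partial_v\gamma_{ui}$. Then
\begin{align}
2\,\delta R_{vv}&=-\partial_v^2\gamma_{kk},\nonumber\\
2\,\delta R_{vi}&=\partial_v(\beta_i-\partial_i\gamma_{kk}),
\label{ricci}\\
2\,\delta R_{ij}&=\partial_i\beta_j+\partial_j\beta_i
-\partial_i\partial_j\gamma_{kk}-\Box\gamma_{ij},\nonumber
\end{align}
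with $\Box$ as in (\ref{box}).

For $W=0$ these are the usual flat-space expressions. To find the terms
containing $W$, give weight $+1$ to each lower $u$ index and $-1$ to
each lower $v$ index, so that $W$ has weight $2$. Covariance under
boosts in the $(u,v)$ plane requires every term of $\delta R_{\mu\nu}$
to have the weight of its free indices. Every term is polynomial in $W$
and its derivatives, and contains exactly two derivatives. A term
containing $W$ thus has weight at least zero. Equality requires that $W$
occur once, that both derivatives be $\partial_v$, and that $\gamma$
have transverse indices. So $W$ does not enter the first two lines. Its
contribution to the third can be read off from the special case in which
only $W(u,v)$ and $\gamma_{ij}(u,v)$ are present. There
$2\,\delta R_{ij}=-\Box\gamma_{ij}$, which establishes (\ref{ricci}).

For a wave that vanishes at early $v$, setting the three lines to zero
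gives in turn $\gamma_{kk}=0$, $\beta_i=0$ and $\Box\gamma_{ij}=0$.

For a Maxwell potential in the gauge $a_v=0$, put
$\beta=\partial_ka_k-\partial_va_u$. The $u$ and $i$ components of the
field equations $\nabla_\mu F^{\mu\nu}=0$ are $\partial_v\beta=0$ and
$\Box a_i=\partial_i\beta$. So $\Box a_i=0$ also.

At equal frequencies, then, the two kinds of wave have the same transfer
function in every realization. A difference between them would need
either a source that responds to the gravitational wave or a fluctuation
not of the form (\ref{metric}). A random conformal factor, to which
Maxwell's equations are blind, is an example of the latter.

\section{Summary}

We have turned Kent's conjecture into a question about the sign of the
effective energy density. For frozen screens obeying the null energy
condition, the conjectured decay occurs in no realization. In cosmology,
non-negative density limits the mean squared distortion to $2(1-A)$, and
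no smaller bound is true in general. With unbounded negative densities
the decay can occur. For independent noisy screens it is then limited by
the convergence variance of their frozen Gaussian part and the timing
jitter of the rest.

These results do not supply the missing semi-classical theory, and they
do not cover every stochastic modification of general relativity. We
have not treated absorption, conformal fluctuations, large-angle
scattering in cosmology, or radiation emitted by the events themselves.
Our averages use a flat periodic sky. For rapidly varying screens we
needed independence, and it is open whether an energy condition alone
suffices there. Within the model, though, a mean loss of signal greater
than $C\kappa$ would have a definite meaning: the fluctuations
responsible must either carry negative effective density or change
appreciably while the wave goes by.

\end{document}
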